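\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\<{\langle}
\def\>{\rangle}

\title[Inverse curvature flow: a short proof]{A short proof of convergence for inverse curvature flow in anti-de Sitter-Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lu's theorem on the inverse Hessian quotient flow of star-shaped hypersurfaces in the anti-de Sitter-Schwarzschild manifold: the flow is defined for all time, and its principal curvatures tend to $1$ at the rate $e^{-2t/n}$. The speed and the largest principal curvature satisfy the same differential inequality, and one application of the maximum principle takes them from boundedness to the sharp rate.
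\end{abstract}

\maketitle

\section{Introduction}

The study of expanding flows of star-shaped hypersurfaces goes back to Gerhardt \cite{G1} and Urbas \cite{U}. They treated
\begin{align}\label{flow}
\dot X=\frac{\nu}{F}
\end{align}
in Euclidean space, where $\nu$ is the outward unit normal and $F$ is a concave, $1$-homogeneous function of the principal curvatures, and showed that the rescaled hypersurfaces become round. In hyperbolic space, Gerhardt \cite{G3} obtained long time existence and exponential convergence of the principal curvatures to $1$, and Scheuer \cite{S1} found the sharp rate $e^{-2t/n}$.

In the anti-de Sitter-Schwarzschild manifold, Brendle-Hung-Wang \cite{BHW} proved the rate $t^2e^{-2t/n}$ for inverse mean curvature flow and deduced a Minkowski inequality. The factor $t^2$ was removed by Scheuer \cite{S2}. Lu \cite{L} obtained the sharp rate for Hessian quotients, and Chen-Mao \cite{CM} independently obtained it for a larger class of $F$. General warped products are treated in \cite{S3}, with an extra factor $t$ in the rate.

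Our purpose is to give a simpler proof of Lu's theorem. Fix $m>0$ (with $m>1$ if $n=1$), and let $s_0$ be the positive zero of $1-ms^{1-n}+s^2$. The ambient manifold is $N=\mathbb{S}^n\times[s_0,\infty)$, with
\begin{align*}
\bar g=\frac{ds^2}{1-ms^{1-n}+s^2}+s^2g_{\mathbb{S}^n}=dr^2+\phi^2(r)g_{\mathbb{S}^n},\qquad \phi'=\sqrt{1-m\phi^{1-n}+\phi^2}.
\end{align*}
Let $\sigma_j$ be the elementary symmetric functions and, for $1\le k\le n$, let $\Gamma_k=\{\kappa\in\mathbb{R}^n:\sigma_1,\dots,\sigma_k>0\}$. A hypersurface is \emph{$k$-convex} if its principal curvatures $\kappa$ lie in $\Gamma_k$. It is \emph{star-shaped} if it is a smooth graph over $\mathbb{S}^n$, so that its support function $u=\<\phi\,\partial_r,\nu\>$ is positive.

\begin{theo}[Lu \cite{L}]\label{main}
Let $F=n\frac{C_n^{k-1}}{C_n^k}\frac{\sigma_k}{\sigma_{k-1}}$, where $C_n^j=\binom nj$. For every closed, star-shaped, $k$-convex hypersurface $\Sigma_0\subset N$, the flow \eqref{flow} starting at $\Sigma_0$ has a smooth, star-shaped, $k$-convex solution for all $t\ge0$, and
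\begin{align*}
|h^i_j-\delta^i_j|\le Ce^{-\frac2nt}.
\end{align*}
For fixed $N$, the constant $C$ depends only on $\Sigma_0,n,k$.
\end{theo}

The proofs in \cite{L,CM} follow the method of Gerhardt and Scheuer, in which the decay is improved in stages. In \cite{L} one proves, in turn, decay of the gradient, an asymptotic upper bound for $\kappa_{\max}$, an asymptotic lower bound for $F$, some exponential decay of $|h^i_j-\delta^i_j|$, and finally the sharp rate. We replace these stages by two observations.

First, $n/F$ and $\kappa_{\max}$ can be estimated together, through
\begin{align*}
q=\max\Big\{\frac nF,\ \kappa_{\max}\Big\}.
\end{align*}
One has $|\kappa_i-1|\le C(q-1)$, so an upper bound for $q$ is all that is needed. Second, the only bad term in the evolution of $q$ occurs with the opposite sign in the evolution of $\psi=\Phi-u$, where $\Phi$ is a primitive of $\phi$. As soon as $q$ is bounded, the maximum principle applies to the \emph{sum}
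\begin{align*}
e^{2t/n}(q-1)+Me^{t/n}\psi
\end{align*}
for a large constant $M$, and gives the sharp rate at once. The function $\psi$ also provides the $C^1$ estimate. Thus we never differentiate the equation for the graph, and there are no gradient terms to absorb.

Several ingredients are not new. Comparing the speed with $ue^{-t/n}$ is taken from \cite{G3}. Comparing $\kappa_{\max}$ with it, using the bound on $\sum_i\partial F/\partial\kappa_i$, is taken from \cite{L}. Two-sided curvature bounds are deduced from one-sided bounds on $\kappa_{\max}$ and $F$ in \cite{BHW,L}. Scheuer \cite{S1,S2} cancels the same bad term against a first order quantity, using logarithmic test functions. In hyperbolic space $\psi=\cosh r-u$, a function familiar from horospherically convex geometry \cite{ACW,HLW}; a close relative appears in \cite{BHW}. What appears to be new is the common inequality for $q$ and the additive test function above. From the literature we use only the standard formulas of hypersurface geometry, classical properties of $\sigma_k$, and standard parabolic theory.

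Section 2 contains these facts and the $C^0$ estimate, and Section 3 the evolution equations and the $C^1$ estimate. Sections 4 and 5 bound $1/F$ and the principal curvatures, which gives long time existence. The rate of convergence is proved in Section 6.

\section{Preliminaries}

We use the conventions $h(X,Y)=\<\bar\nabla_X\nu,Y\>$ and $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. The Codazzi equation then reads
\begin{align}\label{codazzi}
(\nabla_Xh)(Y,Z)-(\nabla_Yh)(X,Z)=\<\bar R(X,Y)\nu,Z\>.
\end{align}
Positive constants depending only on $N,\Sigma_0,k$ are denoted by $c$ and $C$.

The boundary of $N$ is totally geodesic, so $\Sigma_0$ cannot touch it: at such a point we would have $h\le0$. Since the flow moves outward, we work in the region $r\ge\min_{\Sigma_0}r$. There $\phi\ge c$ and $c\phi\le\phi'\le C\phi$. Moreover,
\begin{align*}
\phi''=\phi+\tfrac12(n-1)m\phi^{-n}\ge\phi .
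\end{align*}
We choose the primitive of $\phi$ given by
\begin{align*}
\Phi=\phi'+\int_r^\infty(\phi''-\phi)\,dr .
\end{align*}
The integral is $O(\phi^{-n})$, and it vanishes if $n=1$. Also $\phi'^2-\phi^2$ is bounded. Hence
\begin{align}\label{Phi}
0\le\Phi-\phi'\le C\phi^{-2},\qquad |\Phi-\phi|\le C\phi^{-1}.
\end{align}
The field $V=\bar\nabla\Phi=\phi\,\partial_r$ satisfies $\bar\nabla_XV=\phi'X$. Therefore
\begin{align}\label{V}
\bar R(X,Y)V=X(\phi')Y-Y(\phi')X,\qquad \nabla_i\nabla_j\Phi=\phi'g_{ij}-uh_{ij},
\end{align}
the second identity holding on any hypersurface.

\begin{lemm}\label{ambient}
All sectional curvatures of $N$ are at least $-\phi''/\phi$. If $E$ is the difference between $\bar R$ and the tensor of constant curvature $-1$, then $|E|+|\bar\nabla E|\le C\phi^{-3}$.
\end{lemm}

\begin{proof}
The curvature operator of the warped product has the eigenvalues
\begin{align*}
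-\frac{\phi''}{\phi}=-1-\frac{(n-1)m}{2}\phi^{-n-1},\qquad \frac{1-\phi'^2}{\phi^2}=-1+m\phi^{-n-1},
\end{align*}
on radial and on tangential planes respectively. This gives the first claim. If $n=1$ there are no tangential planes, and $E=0$. If $n\ge2$, then $E$ is $\phi^{-n-1}$ times a fixed polynomial expression in $\bar g$ and $dr$. Since $\phi'/\phi$ and $\bar\nabla dr=\frac{\phi'}{\phi}(\bar g-dr^2)$ are bounded, the second claim follows.
\end{proof}

Put $H_j=\sigma_j/C_n^j$, so that $F=nH_k/H_{k-1}$, and write $F_i=\partial F/\partial\kappa_i$. The following facts are classical; see \cite[Section 2]{HS}, \cite[Chapter XV]{Lie} and \cite[Section 3]{CNS}. The cone $\Gamma_k$ is convex. On it $F_i>0$, and $F$ is concave, both as a function of $\kappa$ and as a function of the symmetric matrix $h$. Finally, the Newton-Maclaurin inequalities $H_1\ge H_2/H_1\ge\dots\ge H_k/H_{k-1}$ hold on $\Gamma_k$.

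\begin{lemm}\label{F}
On $\Gamma_k$ we have $F\le\sigma_1$ and $n\le\sum_iF_i\le nk$. Every set of the form $\{\kappa\in\Gamma_k:F\ge c,\ |\kappa|\le C\}$ is compact.
\end{lemm}

\begin{proof}
The Newton-Maclaurin inequalities give $H_j\ge(F/n)^j$ for $j\le k$, which proves the first and the last assertion. By concavity and Euler's identity,
\begin{align*}
n=F(1,\dots,1)\le F(\kappa)+\sum_iF_i(1-\kappa_i)=\sum_iF_i.
\end{align*}
From $\sum_i\partial_i\sigma_j=(n-j+1)\sigma_{j-1}$ we get $\sum_i\partial_i(\sigma_k/\sigma_{k-1})\le n-k+1$. As $C_n^{k-1}/C_n^k=k/(n-k+1)$, this means $\sum_iF_i\le nk$.
\end{proof}

From now on we order the principal curvatures as $\kappa_1\ge\dots\ge\kappa_n$ and set
\begin{align*}
f=\frac1F,\qquad q=\max\{nf,\kappa_1\}.
\end{align*}

\begin{lemm}\label{q}
On $\Gamma_k$ we have $q\ge1$, $fq\ge\frac1n$ and $|\kappa_i-1|\le(2n-1)(q-1)$.
\end{lemm}

\begin{proof}
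The first two inequalities follow from $n/q\le F\le\sigma_1\le nq$. For the third, $\kappa_i\le q$, and since $1/q\ge2-q$,
\[
\kappa_i\ge\sigma_1-(n-1)q\ge\frac nq-(n-1)q\ge1-(2n-1)(q-1).\qedhere
\]
\end{proof}

For the graph of a function $r$ on $(\mathbb{S}^n,\sigma)$, with derivatives $D$ taken on the sphere and $v=\phi/u=(1+\phi^{-2}|Dr|^2)^{1/2}$, one has
\begin{align}\label{graph}
g=\phi^2\sigma+dr\otimes dr,\qquad h=\frac1v\Big(-D^2r+\phi\phi'\sigma+\frac{2\phi'}{\phi}dr\otimes dr\Big).
\end{align}
Up to reparametrization, \eqref{flow} is the scalar parabolic equation
\begin{align}\label{scalar}
\partial_tr=\frac vF,
\end{align}
whose right side is convex in $D^2r$. We use two standard facts about it; see \cite[Sections 2.5, 2.6]{G2} and \cite[Section 5.5]{K}. First, it has a unique smooth $k$-convex solution on a maximal interval $[0,t^*)$. Second, if on a finite time interval $r$ is bounded in $C^2(\mathbb{S}^n)$ and $\kappa$ stays in a compact subset of $\Gamma_k$, then the Evans-Krylov and Schauder estimates bound all derivatives of $r$, and the solution extends past that interval. All estimates below hold on $[0,t^*)$, with constants independent of $t^*$.

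\begin{lemm}\label{C0}
Along the flow, $ce^{t/n}\le\phi\le Ce^{t/n}$.
\end{lemm}

\begin{proof}
At a spatial maximum of $r$, \eqref{graph} gives $v=1$ and $\kappa_i\ge\phi'/\phi$. So $F\ge n\phi'/\phi$ and $\partial_t\log\phi\le1/n$ there. At a spatial minimum the inequalities are reversed. Thus $e^{-t/n}\max\phi$ is nonincreasing and $e^{-t/n}\min\phi$ is nondecreasing.
\end{proof}

\section{Evolution equations and $C^1$ estimate}

We now use the normal parametrization $\dot X=f\nu$, and the operator
\begin{align*}
L=\partial_t-f^2F^{ij}\nabla_i\nabla_j,\qquad F^{ij}=\frac{\partial F}{\partial h_{ij}}.
\end{align*}
At a given point, choose an orthonormal basis $e_i$ of principal directions. Then $f^2F^{ij}=a_i\delta_{ij}$ with $a_i=f^2F_i>0$, and $\sum_ia_i\kappa_i=f$. Put
\begin{align*}
T=\sum_ia_i,\qquad A=\sum_ia_i\kappa_i^2,\qquad B=\sum_ia_i(\kappa_i-1)^2=A-2f+T\ge0 .
\end{align*}
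By Lemma \ref{F},
\begin{align}\label{T}
nf^2\le T\le nkf^2.
\end{align}
Let $K_i=\<\bar R(e_i,\nu)\nu,e_i\>$ and $K=\sum_ia_iK_i$. The usual variation formulas are $\dot\nu=-\nabla f$ and, for each $i$,
\begin{align}\label{hdot}
\partial_th^i_i=-\nabla_i\nabla_if-f(\kappa_i^2+K_i).
\end{align}

\begin{lemm}\label{evolution}
With $\psi=\Phi-u$, we have
\begin{align}
Lf&=(A+K)f,\label{Lf}\\
Lu&=\Big(A+K+\frac{\phi''}{\phi}T\Big)u\ge Au,\label{Lu}\\
L\psi&\le-Bu-T\psi+CT\phi^{-2}.\label{Lpsi}
\end{align}
\end{lemm}

\begin{proof}
Equation \eqref{Lf} follows from \eqref{hdot} and $\partial_tf=-\sum_ia_i\partial_th^i_i$.

Let $V^\top=V-u\nu=\nabla\Phi$. Differentiating $\nabla_iu=h(V^\top,e_i)$ and using \eqref{codazzi} and \eqref{V}, we find
\begin{align*}
\nabla_i\nabla_iu=\nabla_{V^\top}h_{ii}+\<\bar R(e_i,V^\top)\nu,e_i\>+\phi'\kappa_i-u\kappa_i^2 .
\end{align*}
By the symmetries of $\bar R$ and \eqref{V}, the curvature term equals
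\begin{align*}
\<\bar R(e_i,\nu)V,e_i\>-uK_i=-\Big(\frac{\phi''}{\phi}+K_i\Big)u.
\end{align*}
Now $\sum_ia_i\nabla_{V^\top}h_{ii}=-\nabla_{V^\top}f$, while $\partial_tu=\phi'f-\nabla_{V^\top}f$. This proves the equality in \eqref{Lu}, and the inequality follows from Lemma \ref{ambient}.

Finally, $\partial_t\Phi=fu$ and \eqref{V} give $L\Phi=2fu-T\phi'$. Hence
\begin{align*}
L\psi\le2fu-T\phi'-Au=-Bu-T\psi+T(\Phi-\phi'),
\end{align*}
and \eqref{Phi} gives \eqref{Lpsi}.
\end{proof}

The function $q$ need not be smooth, so we read inequalities in the barrier sense. That is, $Lw\le G$ means that near each point $p$ with $t>0$ there is a smooth function $\hat w\le w$ such that $\hat w=w$ and $L\hat w\le G$ at $p$. If $w$ attains its maximum over a time interval $[0,t_1]$ at such a point $p$, then so does $\hat w$ locally, and hence $G(p)\ge0$. The maximum principle therefore applies as usual.

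\begin{lemm}\label{key}
Along the flow,
\begin{align}\label{Lq}
Lq\le\big(A+T-2fq+CT\phi^{-3}\big)q .
\end{align}
\end{lemm}

\begin{proof}
Suppose first that $q=nf$ at $p$, and take $nf$ as the barrier. By Lemma \ref{ambient}, $K\le-T+CT\phi^{-3}$. By \eqref{T}, $-T\le T-2nf^2=T-2fq$. So \eqref{Lq} follows from \eqref{Lf}.

Suppose next that $q=\kappa_1$ at $p$. Extend $e_1$ to a time-independent vector field $\xi$, by parallel transport along the geodesics issuing from $p$, and take $\hat q=h(\xi,\xi)/g(\xi,\xi)$ as the barrier. Since $e_1$ is an eigenvector, at $p$ we have $\partial_t\hat q=\partial_th^1_1$ and $\nabla_i\nabla_i\hat q=\nabla_i\nabla_ih_{11}$. As $-1/F$ is a concave function of $h$,
\begin{align}\label{concave}
-\nabla_1\nabla_1f\le\sum_ia_i\nabla_1\nabla_1h_{ii}.
\end{align}

To commute the derivatives, note that the right side of \eqref{codazzi} is $\<E(X,Y)\nu,Z\>$. Its covariant derivative along the hypersurface is bounded by $C(|\bar\nabla E|+|E||h|)\le Cq\phi^{-3}$, because $1+|h|\le Cq$ by Lemma \ref{q}. By the Gauss equation, the intrinsic sectional curvature of $e_1\wedge e_i$, $i\ne1$, is $\kappa_1\kappa_i-1+O(\phi^{-3})$. Using the Codazzi equation, the Ricci identity, and the Codazzi equation again, we get
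\begin{align}\label{simons}
\nabla_1\nabla_1h_{ii}=\nabla_i\nabla_ih_{11}+(\kappa_1\kappa_i-1)(\kappa_i-\kappa_1)+O(q\phi^{-3}).
\end{align}
Insert \eqref{concave} and \eqref{simons} into \eqref{hdot}, and use $K_1=-1+O(\phi^{-3})$ and $f=\sum_ia_i\kappa_i\le Tq$. The result is
\begin{align*}
L\hat q&\le\sum_ia_i(q\kappa_i-1)(\kappa_i-q)-f(q^2-1)+CTq\phi^{-3}\\
&=(Aq-fq^2-f+Tq)-fq^2+f+CTq\phi^{-3},
\end{align*}
which is \eqref{Lq}.
\end{proof}

The $C^1$ estimate is a bound for $v=\phi/u$. Put $\tilde u=ue^{-t/n}$.

\begin{lemm}\label{C1}
Along the flow, $-Ce^{-t/n}\le\psi\le C$, $v\le C$ and $c\le\tilde u\le C$.
\end{lemm}

\begin{proof}
Since $u\le\phi$, the lower bound for $\psi$ follows from \eqref{Phi} and Lemma \ref{C0}. If $\psi$ attains its maximum over $[0,t_1]$ at a positive time, then \eqref{Lpsi} gives $\psi\le C\phi^{-2}$ there. Hence $\psi\le C$, and so $\phi\le u+C$ by \eqref{Phi}. Since $Lu\ge0$, we also have $u\ge\min_{\Sigma_0}u>0$. Therefore $u\le\phi\le Cu$, and Lemma \ref{C0} gives the bounds for $\tilde u$.
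\end{proof}

\section{Bound for $F$}

In this section and the next we use the following form of the maximum principle. Suppose that $w>0$, $Lw\le\alpha w$ and $L\tilde u\ge\beta\tilde u$, for some functions $\alpha,\beta$. If $w/\tilde u$ attains its maximum $\Lambda$ over $[0,t_1]$ at a point with $t>0$, then $w-\Lambda\tilde u$ has the maximum $0$ there, and so
\begin{align}\label{ratio}
\alpha-\beta\ge0\quad\text{at that point}.
\end{align}
Since $c\le\tilde u\le C$, a bound for $w$ at all such points gives a bound for $w$ everywhere.

\begin{lemm}\label{speed}
Along the flow, $f\le C$; that is, $F\ge c$.
\end{lemm}

\begin{proof}
Take $w=f$. By \eqref{Lf} and \eqref{Lu}, condition \eqref{ratio} reads $\frac{\phi''}{\phi}T\le\frac1n$. Since $\phi''\ge\phi$ and $T\ge nf^2$, we get $f\le\frac1n$ at the maximum point.
\end{proof}

\section{Bound for principal curvature}

\begin{lemm}\label{C2}
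Along the flow, $q\le C$, and $\kappa$ stays in a fixed compact subset of $\Gamma_k$.
\end{lemm}

\begin{proof}
Take $w=q$. By \eqref{Lq} and $L\tilde u\ge(A-\frac1n)\tilde u$, condition \eqref{ratio} gives
\begin{align*}
0\le CT-2fq+\frac1n\le Cf^2-fq,
\end{align*}
where we used \eqref{T} and $fq\ge\frac1n$. So $q\le Cf\le C$ at the maximum point, by Lemma \ref{speed}. The second assertion follows from Lemmas \ref{q} and \ref{F}.
\end{proof}

\begin{coro}\label{long}
We have $t^*=\infty$.
\end{coro}

\begin{proof}
On a finite time interval, Lemmas \ref{C0}, \ref{C1} and \ref{C2}, together with \eqref{graph}, bound $r$ in $C^2(\mathbb{S}^n)$ and keep $\kappa$ in a compact subset of $\Gamma_k$. The solution of \eqref{scalar} therefore extends, as recalled in Section 2.
\end{proof}

\section{Asymptotic behavior of second fundamental form}

\begin{lemm}\label{rate}
Along the flow, $q-1\le Ce^{-2t/n}$.
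\end{lemm}

\begin{proof}
The quantity $T$ is a smooth function of $\kappa\in\Gamma_k$, equal to $\frac1n$ at $(1,\dots,1)$. Hence Lemmas \ref{C2} and \ref{q} give
\begin{align}\label{Tclose}
T\le C,\qquad \Big|T-\frac1n\Big|\le C(q-1).
\end{align}
By Lemmas \ref{C1} and \ref{C2} we can fix positive constants $M$ and $M'$ such that
\begin{align*}
q\le M\tilde u,\qquad Me^{t/n}\psi+M'\ge1.
\end{align*}
Define
\begin{align*}
Z=e^{2t/n}(q-1)+Me^{t/n}\psi+M',\qquad\text{so that}\quad Z\ge e^{2t/n}(q-1)+1 .
\end{align*}

Since $A+T=B+2f$ and $fq\ge\frac1n$, inequality \eqref{Lq} and Lemma \ref{C0} give
\begin{align*}
Lq\le Bq-2fq(q-1)+Ce^{-3t/n}\le Bq-\frac2n(q-1)+Ce^{-3t/n}.
\end{align*}
Consequently,
\begin{align*}
L\big(e^{2t/n}(q-1)\big)\le e^{2t/n}Bq+Ce^{-t/n}.
\end{align*}
On the other hand, by \eqref{Lpsi}, \eqref{Tclose} and $|\psi|\le C$,
\begin{align*}
L\big(e^{t/n}\psi\big)&\le-e^{2t/n}B\tilde u+e^{t/n}\Big(\frac1n-T\Big)\psi+Ce^{-t/n}\\
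&\le-e^{2t/n}B\tilde u+Ce^{t/n}(q-1)+Ce^{-t/n}.
\end{align*}
Adding $M$ times this inequality to the previous one, we obtain, for some constant $C_0$,
\begin{align*}
LZ\le e^{2t/n}B(q-M\tilde u)+C_0e^{-t/n}\big(e^{2t/n}(q-1)+1\big)\le C_0e^{-t/n}Z .
\end{align*}
Thus $L\big(Z\exp(nC_0e^{-t/n})\big)\le0$. By the maximum principle, $Z\le e^{nC_0}\max_{\Sigma_0}Z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{long}, the star-shaped, $k$-convex solution is defined for all $t\ge0$. By Lemmas \ref{q} and \ref{rate}, $|\kappa_i-1|\le Ce^{-2t/n}$ for every $i$.
\end{proof}

\begin{rema}
The bound for $Z$ also gives $\psi\le Ce^{-t/n}$. By \eqref{Phi}, this yields the gradient estimate $v-1=(\phi-u)/u\le Ce^{-2t/n}$, which here is a by-product of the proof rather than a step in it. The rate in Theorem \ref{main} cannot be improved: for $n\ge2$, the coordinate spheres have $\kappa_i=\phi'/\phi=1+\frac12\phi^{-2}+O(\phi^{-3})$.
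\end{rema}

\end{document}
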